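\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=26mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\title{Seven ordered points and arithmetic ball quotients:\\ a shorter proof of nonexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nakano and Matsukawa showed that the symmetric GIT quotient of seven ordered points on $\PP^1$ is not the Baily--Borel compactification of an arithmetic ball quotient.
We reprove their theorem in full generality by an argument that can be checked by hand.
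Positivity of the tangent bundle excludes reflections of order greater than two and bounds the automorphic class from below.
A combination of four Chern class identities then gives a contradiction.
No enumeration of number fields, Fuchsian groups or subgroups is needed, and arithmeticity enters only when there are cusps.
\end{abstract}

\section{Introduction}

Let
\[
X=(\PP^1)^7/\!/\mathrm{SL}(2,\mathbb C)
\]
be the quotient for the symmetric linearization. It is a smooth Fano fourfold. We give a new proof of the following theorem of Nakano and Matsukawa \cite{NM7}.

\begin{theorem}\label{main}
Let $\Gamma\subset\mathrm{PU}(1,4)$ be an arithmetic lattice. Then $X$ is not isomorphic to the Baily--Borel compactification of $\BB^4/\Gamma$.
\end{theorem}

Nothing is assumed about the torsion of $\Gamma$, the branch divisor, or the isomorphism.
The corresponding quotients of six and eight points are such compactifications \cite{DM}, and those of nine or more points are not \cite{NMw}.

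The only earlier proof known to us is the original one.
It relies on \cite{NMw}, on explicit Jacobian matrices for the exceptional reflection groups, on tables of Shimura curves and CM fields, and on an enumeration of subgroups of four Eisenstein lattices. It ends with a linear combination of 34 relations.
We use none of these, and we prove every statement that we need from \cite{NM7,NMw}.
Our proof is still a case analysis over the Shephard--Todd classification.

The strategy is that of \cite{NM7}: bound the automorphic class on the 35 coincidence planes, then compare Chern classes.
Lemma~\ref{quot}(1)--(3) comes from \cite{NMw}.
Lemmas~\ref{numbers}, \ref{chern} and~\ref{bound}, the study of degrees along fixed curves, the dual curve count in Lemma~\ref{half}, and the bitangent and the index $96$ in Section~\ref{gauss} come from \cite{NM7}; we shorten several of these arguments.
The model for monomial cusps is that of Rains \cite{Ra}.

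Three changes produce the simplification.
First, we bound quotients of the tangent bundle using the degrees of a reflection group, so the Jacobian matrices of the exceptional groups are not needed.
Second, we treat reflections of higher order on fixed surfaces and on the mirrors themselves. This replaces the arithmetic enumerations.
Third, we eliminate the fixed surfaces from the Chern class relations before comparing them. This leaves four multipliers, and a variant with three multipliers disposes of the cocompact and non-Gaussian cases at once.

Sections~\ref{geom} and~\ref{fixed} collect degree formulas on $X$ and on fixed balls, and Section~\ref{planes} applies them to the planes.
Section~\ref{order} shows that all reflections have order two.
Write $L$ for the automorphic class and $H=-K_X$. Section~\ref{nef} shows that $L-H$ is nef, and Section~\ref{gauss} that $2L-3H$ is nef over the Gaussian field.
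Section~\ref{final} derives the contradiction.

\section{Geometry of the quotient}\label{geom}

The variety $X$ is rational and carries a $\PP^1$-bundle with seven sections, at most three of which meet at a point.
Let $\cM_i$ be the relative tangent bundle along the $i$th section, and put $\psi_i=c_1(\cM_i)$.
These classes span $\operatorname{Pic}(X)_{\mathbb Q}$. With $\mathcal A$ the adjoint bundle, there is an exact sequence
\begin{equation}\label{tangent}
0\to\mathcal A\to\textstyle\bigoplus_i\cM_i\to T_X\to0,\qquad H=\sum_i\psi_i .
\end{equation}
The divisor $D_{ij}$ on which two sections agree has class $(\psi_i+\psi_j)/2$ and normal bundle $\cM_i$.
For a triple $I$ of labels, the locus $Z_I$ on which the three sections agree is a $\PP^2$ with normal bundle $\cO(-1)^{\oplus2}$.
A line $\ell_I\subset Z_I$ has $\psi_i\ell_I=-1$ for $i\in I$ and $\psi_i\ell_I=1$ otherwise, so $H\ell_I=1$.
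The word \emph{plane} always refers to some $Z_I$. Two planes have at most one common point.
Putting the double point at infinity identifies $D_{12}$ with the blow-up of $\PP^3$ at five points, with exceptional divisors $Z_{12k}$.

Let $f:C\to X$ be a nonconstant map from a smooth projective curve. We put $a=\deg f^*H$ and write $\tau$ for the degree of the saturated image of $T_C$ in $f^*T_X$.

\begin{lemma}\label{quot}
\begin{enumerate}
\item The class of $f_*C$ is a nonnegative combination of the $\ell_I$.
\item If a line quotient of $f^*T_X$ has degree $h<0$, then $f(C)$ lies in some $D_{ij}$ and $h\ge-a$. If $f(C)$ lies in no plane, then $h\ge-a/3$.
\item If a quotient of rank two has negative degree, then $f(C)$ lies in a plane and this degree is $-2a$.
\item If there is a negative line quotient and $f(C)$ lies in no plane, then $\tau\le2a/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
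Put $m_i=\deg f^*\cM_i$. Distinct sections satisfy $m_i+m_j\ge0$.
So the labels of negative degree form a set $I$ with a common section and a common degree $-e$, and $m_j\ge e$ for $j\notin I$. Thus $|I|\le3$ and $a\ge(7-2|I|)e$.
We have $|I|=3$ exactly when $f(C)$ lies in a plane, and then $a=e$.

(1) If $I\ne\varnothing$, subtract $e\ell_{I'}$ for a triple $I'\supset I$; all degrees become nonnegative.
For disjoint triples $J,J'$, the class $\ell_J+\ell_{J'}$ has degree two on the remaining label and degree zero on the others. This proves (1).

(2), (3) A negative quotient forces $I\neq\varnothing$. Let $\mathcal F\subset f^*T_X$ be generated by the $\cM_j$ with $j\notin I$. By \eqref{tangent}, $f^*T_X/\mathcal F$ is a sum of $|I|-1$ line bundles of degree $-e$.
A negative line quotient kills $\mathcal F$, which gives (2).
Suppose that a quotient of rank two does not kill $\mathcal F$. It is then generically spanned by some $\cM_j$ with $j\notin I$ and one more $\cM_k$, so its degree is at least $m_j+m_k\ge0$. This gives (3).

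(4) Say $I=\{1,2\}$. Then $\mathcal F=f^*T_{D_{12}}$ has degree $a+e$, and any four of $\cM_3,\dots,\cM_7$ span it generically.
Let $\mathcal F'$ be its quotient by the saturated tangent line.
No $\cM_j$ with $j\ge3$ maps to zero in $\mathcal F'$. Otherwise the morphism forgetting the label $j$ would contract $C$, whereas its class $H-\psi_j$ has degree at least $2e$.
Choose $m_j$ maximal, and then $m_k$ maximal among the labels whose image is independent of that of $\cM_j$.
At most three images are proportional to that of $\cM_j$, so $a+2e\le3m_j+2m_k\le3(m_j+m_k)-e$.
Hence $\deg\mathcal F'\ge a/3+e$.
\end{proof}

\begin{lemma}\label{numbers}
For every divisor class $E$, the Chern classes $c_j=c_j(T_X)$ satisfy
\[
c_2E^2\le\tfrac8{11}H^2E^2,\quad c_2HE=\tfrac8{11}H^3E,\quad c_3E=\tfrac4{11}H^3E,\quad c_4=\tfrac{19}{77}H^4 .
\]
\end{lemma}

\begin{proof}
Each $\psi_i^2$ equals $p=-c_2(\mathcal A)$, and $c(T_X)=\prod(1+\psi_i)/(1-p)$.
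The relations $D_{12}D_{13}D_{14}=0$ and $D_{12}D_{13}D_{45}D_{46}=1$ give $\psi_1\psi_2\psi_3\psi_4=2$, $p\psi_1\psi_2=-2$ and $p^2=10$.
Hence $H^4=154$, $c_2H^2=112$, $c_3H=56$ and $c_4=38$. The equalities follow, since symmetric curve classes are proportional.
For $E=\sum x_i\psi_i$ one finds $c_2E^2-\frac8{11}H^2E^2=\frac{40}{11}\bigl((\sum x_i)^2-7\sum x_i^2\bigr)\le0$.
\end{proof}

\section{Fixed balls}\label{fixed}

From now on suppose that $X=(\BB^4/\Gamma)^{\mathrm{BB}}$, where $\BB^4$ is the space of negative lines in a Hermitian space $V$.
Let $L$ be the ample rational class of the tautological line bundle, and put $t=\deg f^*L$ for a curve.
We write $H\le cL$ when $cL-H$ is nef, and we set
\[
L_\nu=(\nu+5)L+H .
\]

\subsection{Stabilizers}

Since $X$ is smooth, every point stabilizer is a finite reflection group \cite{ST}.
For such a group $G$ with degrees $d_i$, put $\nu_G=\sum(d_i-1)$ and $\pi_G=\prod(d_i-1)$.
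The \emph{order} of a mirror is the order of its pointwise stabilizer.
We take degrees and parabolic subgroups from \cite{ST} and \cite[Chapter~6, Appendix~C]{OT}.
Apart from $A_2$ and $A_3$, the irreducible parabolic subgroups of corank one in irreducible groups of ranks three and four are
\[
\begin{gathered}
G(M,p,r)\subset G(M,p,r+1),\quad B_2\subset G_{24},G_{27},\quad I_2(5)\subset H_3,G_{27},\\
G_4\subset G_{25},G_{26},\quad G(3,1,2)\subset G_{26},\quad B_3\subset F_4,G_{29},\\
G(4,4,3)\subset G_{29},\quad G(4,2,3)\subset G_{31},\quad H_3\subset H_4,\quad G_{25}\subset G_{32}.
\end{gathered}
\]

Suppose that there are cusps. Then $V$ is defined over an imaginary quadratic field $\KK$, and $\Gamma$ consists of rational points of $\mathrm{PU}(V)$. Let $w\in\{2,4,6\}$ be the number of roots of unity in $\KK$.
Represent each reflection by the matrix over $\KK$ that is the identity on its mirror.
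The complement of the cusps in $X$ is simply connected, so these matrices generate a lift of $\Gamma$ by \cite{Ar}.
Its determinants are roots of unity, so it preserves a lattice and its scalars lie in $\mu_w$.
Consequently mirror orders divide $w$, and $wL$ is integral.
If all mirrors have order two, a scalar in the lift has fifth power $\pm1$, so $2L$ is integral.
By Meyer's theorem, every $\KK$-rational subball of dimension at least two has a cusp.

\subsection{Cusps}

The stabilizer $\Gamma_x$ of a cusp $x$ is an extension of a finite group $F\subset\mathrm U(3)$ by a Heisenberg lattice.
A punctured neighborhood of $x$ is the quotient by $F$ of a punctured disk bundle over an abelian threefold $A$. Let $q$ be the fiber coordinate.
Being smooth, the germ $(X,x)$ has coordinates $y_i=q^{b_i}\theta_i(z)$ with positive weights $b_i$, and $A/F=\PP(b_1,\dots,b_4)$. Put $s=\sum b_i$.
The punctured neighborhood is simply connected, so $\Gamma_x$ is generated by reflections.
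The group $F$ is irreducible because $H^2(A/F,\mathbb Q)=\mathbb Q$.
As its character field lies in $\KK$, it is $G_{24}$, $G_{25}$, $G_{26}$, or $G(M,p,3)$ with $2\le M\mid w$.

\begin{lemma}\label{cusp}
\begin{enumerate}
\item Let $F$ be exceptional. Then a curve with generic stabilizer $F$ ends at $x$, with local parameter $q$. The weights are $(1,2,4,7)$ for $G_{24}$, $(1,2,2,3)$ for $G_{25}$, and $(1,2,3,4)$ or $(1,3,4,6)$ for $G_{26}$.
\item Let $F=G(M,p,3)$. There are an elliptic curve $E$ with an action of $\mu_M$ and four points $p_j\in E/\mu_M=\PP^1$ that include the branch points. Let $e_j$ be their ramification indices. There are divisors $n_j$ of $e_j$ such that $(X,x)$ is the cover $y_j^{n_j}=g(p_j)$ of the space of binary cubics $g$.
If $g$ vanishes to order $k_j$ at $p_j$, the stabilizer above $g$ is the product of the groups $G(e_j,n_j,k_j)$ and the symmetric groups of the other multiple roots.
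\end{enumerate}
\end{lemma}

\begin{proof}
(1) The affine image of $\Gamma_x$ is a crystallographic reflection group. For these three linear parts, $A/F$ is the weighted projective space with the stated weights \cite[Section~4]{Ra}; see \cite{MM} for $G_{24}$.
These weights equal $b$ provided that every affine reflection lifts to a reflection in $\Gamma_x$.
Let $\Lambda$ be the translation lattice and $r\in F$ a reflection with root $v$.
Some reflection $r'$ generates $A_2$ or $G_4$ with $r$, and then $(1-r)(1-r')$ acts on $\Lambda\cap\mathbb Cv$ as a unit.
Thus $\Lambda\cap\mathbb Cv=(1-r)\Lambda$, and the affine reflections with linear part $r$ are all conjugate.
The reflections of $\Gamma_x$ generate $F$, so they meet every class.
Finally, three reflections generate $F$, and their lifts fix a common disk.

(2) Take as origin the intersection of three mirrors whose linear parts generate $G(M,M,3)$.
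The nondiagonal mirrors are then $x_i-\zeta x_j\in\Lambda$, with $\zeta\in\mu_M$, for a single $\mu_M$-stable set $\Lambda\subset\mathbb C$.
Reflecting one mirror in another shows that $\Lambda$ is a lattice. Put $E=\mathbb C/\Lambda$.
A reflection in $x_i=c$ preserves this arrangement, so $c$ lies above a branch point $p_j$. Its order $e_j/n_j$ depends only on $j$.

Pull $\cO(-1)$ back along $E^3\to\operatorname{Sym}^3\PP^1$ and give it an invariant metric of constant curvature.
This presents the germ of the space of cubics as the cusp of a group $\Gamma^+$ of Heisenberg motions, branched along the discriminant and, with index $e_j$, along $g(p_j)=0$.
A reflection of the Siegel domain is determined by its affine part. So $\Gamma_x$ is the normal subgroup of $\Gamma^+$ generated by the reflections just listed.
The forms $g(p_j)$ are independent, so $\Gamma^+/\Gamma_x=\prod\mu_{n_j}$, and the assertions follow.
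\end{proof}

\subsection{Degrees along fixed subvarieties}

A \emph{fixed subvariety of type $G$} is the normalization $S$ of the closure of a component of the locus with stabilizer $G$.
It is the compactification of a finite volume quotient of the ball $B$ fixed by $G$.
A prime divisor $[K]$ of $S$ is an \emph{upper divisor} if its generic stabilizer $K$ is larger than $G$. Its \emph{inertia} is $e=|N_K(G)/G|$.
A \emph{general curve} on a fixed surface is a general member of a base point free system. It avoids the cusps and the points of rank four.

The normal bundle of $B$ is $L^{-1}$ twisted by a unitary flat bundle, whose monodromy is finite if there are cusps.
Hence the tangent bundle of $\BB^4/G$ along $B$ is $T_B\oplus\bigoplus_d\cN_d$. Here $d$ runs over the degrees of $G$, and $\cN_d$ is $L^{-d}$ twisted by a unitary flat bundle whose rank is the multiplicity of $d$.
The differential of $\BB^4/G\to X$ is a map $\varphi$ from this sum to the pullback of $T_X$. It is invertible where the stabilizer is $G$.
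At a cusp of a fixed curve we write the local parameter as $q^\kappa$.

\begin{lemma}\label{degrees}
Let $S$ have type $G$.
\begin{enumerate}
\item If $\dim S\ge2$, then $L_{\nu_G}|_S=\sum\frac{\nu_K-\nu_G}e[K]$. If $S$ is a curve of genus $g$ with $c$ cusps, then
\[
(\nu_G+5)t+a=\sum\frac{\nu_K-\nu_G}e+\sum_{\text{cusps}}\frac s\kappa,\qquad 2t=2g-2+\sum\Bigl(1-\frac1e\Bigr)+c .
\]
\item Let $C$ be a fixed curve, or a general curve on a fixed surface. Choose normal summands of total rank $j$, and let $d$ be the sum of their $j$ degrees.
The quotient of $f^*T_X$ by the saturated image of all other summands has degree $-dt+\sum_xw_x$.
Here $w_x=0$ at an upper group $G\times\mu_e$, $w_x=(b-d)/e$ at any other upper group, and $w_x=b/\kappa$ at a cusp.
The number $b$ is a sum of $j$ of the degrees or weights at $x$, and it depends only on the local type.
\item On a fixed curve without cusps, $\tau\ge-2t+\sum(b_{\min}-1)/e$, where $b_{\min}$ is the least degree of an invariant of the upper group that does not vanish on the curve.
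\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a linear coordinate on the ball transverse to an upper divisor, so that $u^e$ is the coordinate on $S$.
By homogeneity, $\varphi$ has matrix $\operatorname{diag}(u^{b_i})\,A\,\operatorname{diag}(u^{-d_k})$ with $A$ invertible. Here the $b_i$ are the degrees of $K$, and the direction $u$ has $d_0=1$.
At a cusp the matrix is $\operatorname{diag}(q^{b_i})A$, with tangent frame $q\partial_q$.
Taking the determinant gives the formulas for $L_{\nu_G}$. The formula for $2t$ is Gauss--Bonnet.
The least order of a maximal minor of a set of columns gives (2) and (3).
\end{proof}

We write $h_j$ for the degree in (2) that belongs to the $j$ largest degrees of $G$.
For $G=1$, part (1) reads $5L+H=\sum(1-1/m)D$, summed over the branch components, with $m$ the mirror order.

Call an irreducible $G$ \emph{absorbed} on $S$ if some upper group is irreducible, or if $S$ is a curve with a cusp.
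If it is not absorbed, then $h_2<0$, so $h_2=-2a\le2h_1$ by Lemma~\ref{quot}. This has two consequences.
\begin{itemize}
\item An unabsorbed fixed surface is a plane, the two degrees of $G$ are equal to some $d$, and $L$ has degree $1/d$ on a line.
\item $G_{27}$ does not occur, and $G_{24}$ and $G_{26}$ occur only when there are cusps.
\end{itemize}

\subsection{Chern classes}

Let $z_G$ be the sum of the closures of the components of type $G$, divided by $|G|$.
Let $n_{G,K}$ count the parabolic subgroups of $K$ of type $G$.
For rank $G\le2$, Lemma~\ref{degrees}(1) becomes
\begin{equation}\label{step}
L_{\nu_G}z_G=\sum_{\operatorname{rank}K=\operatorname{rank}G+1}(\nu_K-\nu_G)\,n_{G,K}\,z_K .
\end{equation}
For rank three the same formula holds with the cusp terms added.
The next lemma, and \eqref{step} with $5$ replaced by $n+1$, hold for every smooth compactified ball quotient of dimension $n$. We also use them for $n=2$.

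\begin{lemma}\label{chern}
Put $C_k=\sum_{\operatorname{rank}G=k}\pi_Gz_G$, and add the number of cusps when $k=n$. After pairing with divisor classes,
\[
C_k=\sum_{j=0}^k\binom{n+1-k+j}{j}L^jc_{k-j}.
\]
\end{lemma}

\begin{proof}
Take a neat Galois cover and a general complete intersection of dimension $k<n$ in the compactification.
Its Euler number is the average, over the deck group, of the Euler numbers of the fixed loci in its preimage.
Exactly $\pi_G$ elements of $G$ fix no nonzero vector \cite{ST}, so a ball of type $G$ is counted with weight $\pi_G$.
A ball of dimension $n-j$ has total Chern class $(1-L)^{n-j+1}$.
By adjunction and induction on $k$, the class $c_k$ is the part of degree $k$ of $\sum_jC_j(1-L)^{n-j+1}$.
For $k=n$, argue in the same way on the complement of the cusps, using Gauss--Bonnet in finite volume.
Binomial inversion gives the formula.
\end{proof}

\section{The automorphic degree on the planes}\label{planes}

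Let $Z$ be a plane with generic stabilizer $T$, and let $\lambda$ be the degree of $L$ on a line of $Z$.
By Lemma~\ref{quot}(1), $H\le cL$ holds as soon as $c\lambda\ge1$ for every plane.

\begin{lemma}\label{bound}
Let $d$ be the least degree of $T$ if $T$ has rank two, and put $d=1$ otherwise. Then $d\lambda\ge1$. The inequality is strict if $\Gamma$ has cusps.
\end{lemma}

\begin{proof}
In rank two, $\varphi$ maps $\cN_d$ generically injectively to $N_Z=\cO(-1)^{\oplus2}$. Restricting to a line gives $d\lambda\ge1$.
If $\Gamma$ has cusps, one of them lies on $Z$. The map vanishes there, so a line through that cusp gives $d\lambda>1$.

Let $T$ have rank $r\le1$ and fixed space $V_0$. Let $\widetilde Z$ be a component of the preimage of $Z$ in the ball $B$ of $V_0$.
The tautological line and its derivatives along $\widetilde Z$ span a subbundle $\mathcal F\subset V_0$ of signature $(1,2)$, and $V_0/\mathcal F=L\otimes(T_B/T_{\widetilde Z})$.
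This quotient is positive definite, and the second fundamental form of $\mathcal F$ kills $L$. So the quotient is semipositively curved.
Over a general line, $T_B/T_{\widetilde Z}$ therefore has degree at least $-(2-r)\lambda$.
It has rank $2-r$ and injects generically into $N_Z$, whence $\lambda\ge1$.

If $\lambda=1$, the second fundamental form vanishes, so $\widetilde Z$ is the ball of a subspace $W$ of dimension three.
Its stabilizer has finite covolume and acts irreducibly on $W$ by Borel density.
Suppose that $\Gamma$ has cusps. Then $W$ is defined over $\KK$, being the only irreducible constituent of dimension three.
So $Z$ contains a cusp, and $T_B/T_{\widetilde Z}$ is $L^{-1}$ twisted by a flat bundle with finite monodromy.
The argument of the first paragraph gives $\lambda>1$, a contradiction.
\end{proof}

In particular, when there are cusps every irreducible group of rank two is absorbed.

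\begin{lemma}\label{plane}
\begin{enumerate}
\item A curve of degree $a$ in $Z$ with generic stabilizer $K\neq T$ satisfies $a(\nu_K-\nu_T)\le d_{\max}\bigl((\nu_T+5)\lambda+1\bigr)$, where $d_{\max}$ is the largest degree of $K$.
\item Let $T$ have rank two. The inertia $e$ of an upper curve is a degree of its group $K$. If $\delta$ denotes the degree of that curve, then
\begin{equation}\label{planeeq}
3\lambda+3=\sum\Bigl(1-\frac1e\Bigr)\delta,\qquad(\nu_T+2)\lambda-2=\sum\gamma\delta,\qquad\gamma=\frac{\nu_K-\nu_T-e+1}e\ge0 .
\end{equation}
\item $T$ is not $G_4$, nor $G(m,1,2)$ with $m\ge3$. If $T=B_2$, some upper group is $G(4,4,3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a general line, $\det\varphi$ has $(\nu_T+5)\lambda+1$ zeros. At each of the $a$ points of the curve, the transverse ball coordinates vanish to order at least $1/d_{\max}$. The determinant is homogeneous of degree $\nu_K-\nu_T$ in them.

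(2) The line fixed by $T$ has smooth image modulo $K$, with parameter $u^e$. So $e$ is a degree of $K$.
The first equation is the canonical class formula for the ball quotient $Z$. Subtracting it from Lemma~\ref{degrees}(1) gives the second.

(3) Let $d_1<d_2$ be the degrees of $T$, and let $d_1'\le d_2'$ be the degrees of $K$ with $e$ removed. These are the weights of $N_Z$ along the upper curve.
If $d_2'/d_1'\le d_2/d_1$ for every upper curve, then on a line $h_1\le\frac{d_2}{d_1+d_2}h_2<-1$, contrary to Lemma~\ref{quot}(2).
Now $d_2'/d_1'=3/2$ for $G(m,1,2)\subset G(m,1,3)$, and for $G_4$ and $G(3,1,2)$ in $G_{26}$.
The pairs $G_4\subset G_{25}$ and $B_2\subset G_{24}$ have $e=3$ and $e=2$, and are excluded by (2).
\end{proof}

\section{Reflections of order greater than two}\label{order}

\subsection{Monomial groups}

Let $G=G(M,p,r)$ with $M=pm\ge3$ and $r\in\{2,3\}$. We omit $G(3,3,2)$, $G(4,4,2)$, $G(4,2,2)$ and $G(3,3,3)$, so the normalizer of $G$ is monomial.
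Let $C$ be a fixed curve of type $G$ without cusps if $r=3$, and a general curve on a fixed surface of type $G$ if $r=2$.
Assume that the upper groups are $G(M,p,r+1)$, occurring $R$ times, and products $G\times\mu_e$. Let $\sigma$ be the sum of $1-1/e$ over the products, and put $k=Mt$. Then
\begin{equation}\label{mono}
(\nu_G+5)t+a=\frac{rM+m-1}{M}R+\sigma .
\end{equation}
The basic invariants are the elementary symmetric functions $s_1,\dots,s_{r-1}$ of the $x_i^M$ and $P=(x_1\cdots x_r)^m$.
With $v=x_{r+1}^M$, the last two invariants of the upper group are $vs_{r-1}+P^p$ and $v^{1/p}P$.
So the directions $s_{r-1}$ and $P$ give a quotient of rank two and degree $h'+h''$, where
\[
h'=R-(r-1)k,\qquad h''=(R-rk)/p .
\]
Here $h''$ is the degree of a line quotient, and so is $h'$ when $p\ge2$.
If $h'+h''<0$, then $C$ lies in a plane and $h'+h''=-2a\le2h''$. For $p=1$ this is impossible, and for $p\ge2$ it gives $h'=h''=-a$. Hence
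\begin{equation}\label{dich}
R\ge\Bigl(r-1+\frac1{p+1}\Bigr)k,\quad\text{or}\quad C\text{ lies in a plane},\ k=(p-1)a,\ R=(r-1)k-a .
\end{equation}

\begin{lemma}\label{monomial}
\begin{enumerate}
\item Let $r=3$, with $M\ge5$ or $p=1$. Then $M\in\{3,5\}$ and $a>(3M-3)t$.
\item Let $r=2$, $M=6$ and $p=2,3,6$. Either the surface is a plane with $\lambda=(p-1)/6$, or $a/t\ge\frac{11}3,\frac{13}4,\frac{19}7$, respectively.
\item Let $r=2$ and $p=1$. Then $a\ge(3m-5)t+(3-1/m)h''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (2) and (3) follow by substitution in \eqref{mono} and \eqref{dich}.
For (1), Gauss--Bonnet reads $2k/M=2g-2+(1-1/M)R+\sigma$.
With \eqref{mono} it gives $a=2-2g+(R-k)+h'+h''$, so $k$ is an integer.
Note that $\sigma=0$ or $\sigma\ge1/2$.

In the first case of \eqref{dich} we have $R\ge2k+1$, so $(2-4/M)k\le1+1/M$.
This excludes $M\ge6$. For $M=4$ it forces $k=1$, $R=3$ and $\sigma=1/4$, which is impossible.
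Moreover \eqref{mono} gives $a/t\ge3M-4+m(2M-1)/(M+m)>3M-3$.

In the second case, $2g-2=(p-5)a$ and $\sigma=\bigl((4p-5)/M-3p+8\bigr)a$.
The first equation excludes $p=2$, and the second excludes $p\ge4$.
For $p=3$ we get $a=1$ and $\sigma=7/M-1$ with $M=6,9,\dots$, which is impossible.
\end{proof}

\subsection{Mirrors and the groups $G_{25}$, $G_{26}$}

Let $Y$ be a fixed threefold of type $\mu_m$. On a general curve in $Y$, the quotient of $T_X$ by the saturated tangent bundle of $Y$ is a line bundle. Its class $\xi$ on $Y$ is $-mL$ plus a combination of the upper divisors with irreducible group.
In $G(m,1,2)$ and $G(2m,2,2)$ the mirror $x_1=0$ has equation $(x_1x_2)^m$, and the inertia is $m$ and $2m$. So these divisors have coefficients $1$ and $1/2$.
If $Y=D_{12}$, then $\xi=\psi_1$.

\begin{lemma}\label{mirror}
Let $m\ge3$. Suppose that each irreducible stabilizer of rank two with a mirror of order $m$ is an unabsorbed $G(2m,2,2)$. Then no mirror has order $m$.
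\end{lemma}

\begin{proof}
On such a mirror $Y$ we have $\xi=-mL+E/2$. Here $E$ is a sum of planes with $\lambda=1/2m$, and $E=0$ if there are cusps.
These planes have normal bundle $\cO(-1)$ in $Y$. They are disjoint in $Y$ because they share no curve.
So $L'=L+E/2m$ is nef and trivial on $E$, and $\xi L'^2=-mLL'^2<0$.
Thus $\xi$ is negative on the general complete intersection curves of some ample class.
By Lemma~\ref{quot}(2), we may assume that $Y=D_{12}$.
The line $\ell=D_{12}\cap Z_{567}$ meets $Z_{123}$ and $Z_{124}$ once each, and no other plane of $D_{12}$.
Hence $1=\xi\ell\le-mL\ell+1$, which is absurd.
\end{proof}

\begin{lemma}\label{hesse}
Suppose that all mirrors have order two or three, and that every surface of type $G(6,2,2)$ is a plane. Suppose also that $H\le6L$, and that $H\le3L$ if there are cusps. Then $G_{25}$ and $G_{26}$ do not occur.
\end{lemma}

\begin{proof}
We compare the local terms in Lemma~\ref{degrees}(2) with those in Lemma~\ref{degrees}(1).
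On a curve of type $G_{26}$ all upper groups are products, and at a cusp $b/s\le5/7$ for $j=2$.
So $h_2\le-30t+\frac57(38t+a)=(5a-20t)/7<0$.
The curve therefore lies in a plane and $h_2=-2a$, which gives $\lambda<1$.
Hence $T$ has rank two, and $T=\mu_2\times\mu_3$ by Lemma~\ref{plane}(3).
But then $\gamma=25/6$, and \eqref{planeeq} gives $\lambda>1$.

By Lemma~\ref{cusp}(1), no cusp has $F=G_{26}$.
On a curve of type $G_{25}$ the ratio of the local terms is at most $33/56$ at $G_{32}$ and at most $5/8$ at a cusp.
So $h_2\le(33a-219t)/56$ in the cocompact case, and $h_2\le(5a-23t)/8$ otherwise.
As before, the curve lies in a plane with $\lambda<1$, and now $T=\mu_3^2$.
The upper groups with $\gamma>0$ are $G_{25}$, with $\gamma=5/2$, and $\mu_3\times G(3,1,2)$, with $\gamma=1$.
Indeed, $\mu_3\times G_4$ has $e=2$, which is not a degree, and $\mu_3\times G(6,2,2)$ would give two planes with a common curve.
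So \eqref{planeeq} gives $\lambda=3/4$ or $11/12$. This is impossible, since $30L$ is integral.
\end{proof}

\subsection{The reduction}

\begin{proposition}\label{two}
Every mirror has order two. The groups $G(M,p,2)$ with $M\ge6$ and $G(5,5,3)$ do not occur.
\end{proposition}

\begin{proof}[Proof in the cocompact case]
The irreducible groups of rank two with equal degrees are $G(2m,2,2)$, $G_7$, $G_{11}$ and $G_{19}$.
When unabsorbed, they fix planes with $\lambda=1/2m$, $1/12$, $1/24$ and $1/60$, and each $e$ in \eqref{planeeq} is then a mirror order.

By Lemmas~\ref{monomial}(1) and~\ref{mirror}, no mirror has order six or more.
This excludes $G_{11}$, for which \eqref{planeeq} requires some $e$ divisible by $8$.
The same two lemmas now exclude order four.
This excludes $G_7$ and $G_{19}$, which require some $e$ divisible by $4$.

Every stabilizer of rank two now has least degree at most $10$, so $H\le10L$ by Lemma~\ref{bound}.
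Lemma~\ref{monomial}(1) excludes $G(5,p,3)$, and Lemma~\ref{mirror} excludes order five. Hence $H\le6L$.
Lemmas~\ref{monomial}(1) and~\ref{hesse} exclude $G(3,1,3)$ and $G_{25}$, and Lemma~\ref{mirror} excludes order three.
A group $G(M,p,2)$ with $M\ge6$ is unabsorbed, so it would have a mirror of order $M/2$.
\end{proof}

\begin{proof}[Proof when there are cusps]
Irreducible groups of rank two are absorbed, and all character fields lie in $\KK$. So $d\le w$ in Lemma~\ref{bound}.
Since $w\lambda$ is an integer, $w\lambda\ge2$, and therefore $H\le3L$.

Suppose that a mirror has order $m\in\{4,6\}$. By Lemma~\ref{mirror} there is a surface of type $G(m,1,2)$. It is not a plane, so $h''\ge-a/3$.
Lemma~\ref{monomial}(3) then gives $a>3t$, a contradiction.
Lemma~\ref{monomial}(2) excludes $G(6,2,2)$. Lemma~\ref{hesse} excludes $G_{25}$ and $G_{26}$, and hence $G_4$.

Suppose that a mirror has order three. By Lemma~\ref{mirror}, some such mirror $Y$ has $\xi=S-3L$, where $S\neq0$ is the sum of its divisors of type $G(3,1,2)$.
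Let $\Sigma$ be a general hyperplane section of $Y$, and let $C$ be a component of $S\cap\Sigma$.
Near a point of type $G(3,1,3)$, the divisor $S$ is $x_2^3x_3^3=0$ in $Y=\{x_1=0\}$. So $SC=R-3t$ and $\xi C=h''$.
Lemmas~\ref{quot}(2) and~\ref{monomial}(3) give $-a\le h''<0$.
Hence $SC=h''+3t\ge0$, so $S$ is nef on $\Sigma$, while $\xi S<0$ there.
It follows that $\xi$ is negative on an ample class of $\Sigma$. As in Lemma~\ref{mirror}, we may assume that $Y=D_{12}$.

The generic stabilizer of $Z_{12k}$ now contains $\mu_3$, so $d\le3$ and $3\lambda>1$. Also $3\lambda-1=S\ell_{12k}$ is an integer. Thus $\lambda\ge2/3$ on $Z_{12k}$.
Cut a component of $S$ by the preimage of a general hyperplane of $\PP^3$.
The resulting curve has class $e(\ell_{123}+\ell_{124}+\ell_{567})$ for some $e>0$, so $a=3e$, $h''=-e$ and $t\ge5e/3$.
Lemma~\ref{monomial}(3) gives $t\le17e/12$, a contradiction.

All mirrors therefore have order two, and $2L$ is integral. So $H\le2L$, and Lemma~\ref{monomial}(2) excludes $G(6,3,2)$ and $G(6,6,2)$.
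\end{proof}

\section{Nefness of $L-H$}\label{nef}

The irreducible stabilizers of rank two are now among $A_2$, $B_2$, $I_2(5)$ and $G(4,2,2)$.
Those of rank three are among $A_3$, $B_3$, $G(3,3,3)$, $G(4,4,3)$, $G(4,2,3)$, $H_3$ and $G_{24}$.
Apart from $T\times A_1$, with $(e,\gamma)=(2,0)$, Lemma~\ref{plane}(2) allows only the following upper groups on a plane of rank two.
\begin{equation}\label{pairs}
\begin{array}{c|l}
T&K\ (e,\gamma)\\\hline
A_1^2&A_3\ (2,\frac32),\ \ B_3\ (2,3),\ \ G(4,2,3)\ (4,\frac52),\ \ H_3\ (2,6),\\
&B_2\times A_1\ (2,1),\ \ G(4,2,2)\times A_1\ (4,\frac12)\\
A_2&B_3\ (2,\frac52),\ \ G(3,3,3)\ (3,\frac43),\ \ H_3\ (2,\frac{11}2)\\
B_2&B_3\ (2,2),\ \ G(4,4,3)\ (4,\frac54)\\
I_2(5)&H_3\ (2,\frac92)\\
G(4,2,2)&G(4,2,3)\ (4,\frac32)
\end{array}
\end{equation}
On such a plane $36\lambda\in\ZZ$ by \eqref{planeeq}, and $10\lambda\in\ZZ$ since all mirrors have order two.
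So $2\lambda\in\ZZ$, and $H\le2L$.
For $\lambda=1/2$, the second equation in \eqref{planeeq} is solvable only if $T=A_1^2$ and every upper group is $A_1^3$. In that case there are no cusps, by Lemma~\ref{bound}.

\begin{lemma}\label{g423}
If $\Gamma$ is cocompact, then $G(4,2,3)$ and $G(4,2,2)$ do not occur.
\end{lemma}

\begin{proof}
An unabsorbed $G(4,2,2)$ would have $\lambda=1/4$, so it suffices to exclude a curve of type $G(4,2,3)$.
Its irreducible upper groups are $G(4,2,4)$ and $G_{31}$, both with $e=4$. Lemma~\ref{degrees} gives
\[
h_1\le-8t+\tfrac{16}{45}(20t+a)<0,\qquad\tau\ge-2t+\tfrac7{45}(20t+a)>\tfrac23a ,
\]
where we used $a\le2t$. By Lemma~\ref{quot}(4), the curve lies in a plane.
This plane has $\lambda\ge1$ by the description of $\lambda=1/2$ above, and $\lambda\le61/40$ since $h_1\ge-a$.
Then $a\le5$, by Lemma~\ref{plane}(1) in rank at most one and by \eqref{planeeq} in rank two.

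The class of this plane curve is $2a-\tau\le11a/15$. For $a=2,3,4,5$ it is thus at most $1,2,2,3$, which is impossible by biduality.
So the curve is a line. It then has no point of type $G_{31}$, because the least degree $8$ exceeds $e$ there and $df$ would vanish.
Now $h_1\le-8t+\frac4{13}(20t+1)<-1$, a contradiction.
\end{proof}

\begin{lemma}\label{half}
Every plane has $\lambda\ge1$. Hence $H\le L$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=1/2$. Every stabilizer on $Z$ is then $A_1^2\times I_2(m)$ with $2\le m\le5$, or a subgroup of smaller rank, by Lemma~\ref{g423}.
The branch curve of $Z$ has degree $9$. Let $n_m$ count its singular points $y^2=x^m$.
Lemma~\ref{chern} and \eqref{step}, applied to $Z$, give $\sum(m-1)n_m/m=27/2$ and $\sum(m-1)n_m=45$. The solutions are
\[
(n_2,n_3,n_4,n_5)=(9-6i+4j,\ 9i,\ 12-4i-8j,\ 5j),\qquad i,j\in\{0,1\}.
\]
The curve has total delta invariant $\delta=33-5i-2j$ and class $d^*=72-\sum mn_m=6+i-j$.
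By B\'ezout and Gauss--Bonnet, a linear component passes through four nodes and two tacnodes. Let $l$ be the number of such components.

The duals of the other components form a reduced curve of degree $d^*$. Comparing genera gives its delta invariant,
\[
\delta^*=\tbinom{d^*-1}2+\delta-28-l .
\]
Each linear component is a bitangent and contributes at least $1$ to $\delta^*$. Each tacnode not on a line contributes at least $2$.
Each branch $y^2=x^5$ also contributes at least $2$, since it is not dual to a smooth branch or an ordinary cusp.
If $j=1$, then $\delta^*\le9$, whereas five such branches contribute $10$.
If $(i,j)=(1,0)$, then $n_2=3$, so $l=0$ and $\delta^*=15<2n_4$.
If $(i,j)=(0,0)$, then $15-l\ge2(12-2l)+l$, so $l\ge5$. Five lines produce ten nodes, but $n_2=9$.
\end{proof}

\begin{lemma}\label{icosa}
The groups $H_3$, $I_2(5)$ and $G_{24}$ do not occur.
\end{lemma}

\begin{proof}
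A curve of type $H_3$ has no cusps. Let $R$ count its points of type $H_4$, where $e=2$.
Then $45R/2\le20t+a\le21t$ and $h_2=-16t+(b-16)R/2$, where $b$ is a sum of two of $2,12,20,30$.
Since $h_2\ge-2a\ge-2t$, we must have $b=50$. Then $h_2<0$, so $17R=16t-2a$.
It follows that $h_1\le10(R-t)=-(10t+20a)/17<-a$, which is impossible.
The group $I_2(5)$ has unequal degrees and can no longer be absorbed.

On a curve of type $G_{24}$ with $c$ cusps and $n$ product points, $26t+a=14c+n/2$.
So $h_1\le7c-14t=a/2-t-n/4<-a/3$, and the curve lies in a plane.
By \eqref{pairs} this plane has rank at most one, so $\lambda\ge3/2$.
Now $h_1\ge-a$ forces $\lambda=3/2$ and $n=0$. Gauss--Bonnet then gives $a=14(g-1)$.
But Lemma~\ref{plane}(1) gives $a\le7$.
\end{proof}

\section{Planes over the Gaussian field}\label{gauss}

In this section $\Gamma$ has cusps and $\KK=\mathbb Q(i)$.

\begin{proposition}\label{threehalves}
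Every plane has $\lambda\ge3/2$. Hence $H\le\frac23L$.
\end{proposition}

Since $2\lambda\in\ZZ$, we must exclude $\lambda=1$. By Lemma~\ref{bound}, $T$ then has rank two.
Equation~\eqref{planeeq} has no solution for $T=A_2$. For $T=B_2$ it has no solution involving $G(4,4,3)$, contrary to Lemma~\ref{plane}(3).
The next two lemmas treat the remaining groups.

We first normalize the Hermitian form. Every mirror has a cusp, and the group $F$ there is monomial.
So the horizontal form is $\alpha I_3$, its roots have norm $\alpha$ or $2\alpha$, and $\det V\equiv-\alpha$ modulo norms from $\KK$.
Rescale so that $\det V\equiv-1$. Then the norm of every root is a norm from $\KK$.
The space fixed by a set of mutually orthogonal reflections therefore has determinant $\equiv-1$.
In particular, a fixed curve whose stabilizer contains $A_1^3$ comes from an isotropic binary form, and so has a cusp.

\begin{lemma}
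If $T=G(4,2,2)$, then $\lambda\ne1$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=1$. By \eqref{planeeq}, the branch divisor of $Z$ is $\Delta=\frac34D+\frac12D'$, of degree $6$, where the curve $D$ of type $G(4,2,3)$ is a quartic.
The pair $(Z,\Delta)$ is log canonical, and it is klt exactly away from the cusps.

The three mirror branches through $Z$ define a divisor in $\PP(N_Z)=Z\times\PP^1$. This is a binary cubic whose coefficients are forms of some degree $b$ on $Z$.
Its roots are distinct away from $D$ and finitely many points.
In the notation of Section~\ref{order}, the mirrors are $P(s_1^2-4P^2)=0$. At a general point of $D$ the normal coordinates are $y_6=v^{1/2}P$ and $y_8=vs_1+P^2$.
So the cubic is $y_6(y_8^2-4vy_6^2)$ there, and its discriminant is the reduced curve $D$. Hence $b=1$.

Four concurrent lines would violate log canonicity, so $D$ is a plane section of the discriminant of binary cubics.
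There are three such sections up to $\mathrm{PGL}(2,\mathbb C)$.
One is nonreduced. Another is a cuspidal cubic with its inflectional tangent, which violates log canonicity.
So $D$ is the third, a tricuspidal quartic. It has a bitangent $\ell$ touching it at two distinct smooth points.

Suppose that $\ell\not\subset D'$. Let $e_x$ be the ramification index over $x$ of the normalized preimage of $\ell$, with $e_x=\infty$ at a cusp.
The Schwarz lemma gives $2\lambda\le-2+\sum(1-1/e_x)$, with equality only if the preimage is geodesic.
So the numbers $(\Delta\ell)_x-(1-1/e_x)$ have sum at most $2$.
They are nonnegative, since $(\Delta\ell)_x<1$ occurs only at a transverse crossing with a single branch.
At a tangency point the number equals $1$ if no other branch passes through it.
Otherwise it exceeds $1$, because $(\Delta\ell)_x\ge2$, and equality here would make $x$ a normal crossing and hence not a cusp.
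So the sum is $2$, and the preimage is geodesic.
But over a tangency point the preimage has two mutually tangent branches $v^2=\pm u$, a contradiction.

Suppose that $\ell\subset D'$. The argument of Lemma~\ref{degrees}(2), applied in $Z$, gives $1=\ell^2=-2\lambda+\sum w_x$.
If $b$ and $b'$ are the weights tangent and normal to $\ell$, then $w_x=(b'-2)/b\ge0$ at an interior point, and $w_x=b'/b>0$ at a cusp.
At a tangency point $b'=2b$. If that point is interior, its group is irreducible and has a mirror of order four, so $b\ge4$.
Thus each tangency contributes at least $3/2$, and $2$ if it is a cusp.
Since $\ell$ has a cusp, $\sum w_x>3$, a contradiction.
\end{proof}

\begin{lemma}
If $T=A_1^2$, then $\lambda\ne1$.
\end{lemma}

\begin{proof}
Suppose that $\lambda=1$. An upper curve of type $G(4,2,2)\times A_1$ would lie on a surface of type $G(4,2,2)$ that is not a plane.
A general curve on that surface, with $R$ points of type $G(4,2,3)$, has $0\le h_2=-8t+3R/2$ and $11t+a>9R/4$. This contradicts $a\le t$.
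So by \eqref{planeeq}, the upper curves are a conic $D$ of type $B_2\times A_1$ and curves of type $A_1^3$.

Consider a cusp of $Z$ in the model of Lemma~\ref{cusp}(2).
If the cubics of $Z$ had a double root, a cubic with a triple root would give an irreducible upper group.
So $Z$ is $y_1=y_2=0$. The upper groups at cubics with a double root at $p_1$ or $p_2$ show that $e_1=e_2=2$, so $M=2$.
The curve $D$ is given by two linear forms in $y_3^{n_3},y_4^{n_4}$, each involving both variables.
As $D$ is a reduced conic, $n_3=n_4=1$ and the cusp is a node of $D$.
Hence $Z$ has exactly one cusp, and there its branch curve is four lines of order two.
Write $Z=(\BB(W)/\Pi)^{\mathrm{BB}}$. The cusp group of $\Pi$ is thus a Heisenberg lattice of degree two, extended by $\pm1$. Here the degree is the index of the commutator subgroup in the center.

The group $\Pi$ is generated by reflections of $\Gamma$ with roots in $W$. Let $\Lambda\subset W$ be maximal among the integral lattices they preserve.
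Let $r\in\Lambda$ be a primitive root of norm $n$, and put $n'=n/\gcd(n,2)$. Then $\langle r,\Lambda\rangle\subset n'\ZZ[i]$, and $n'$ is a norm.
If $\varpi\bar\varpi\mid n'$ for a Gaussian prime $\varpi$, adjoining the orbit of $r/\varpi$ enlarges $\Lambda$. So $n\le2$.
The reflections therefore act trivially on $\Lambda^\vee/\Lambda$, and $\Lambda$ is maximal among all integral lattices.

Such a lattice is self-dual. This is clear at split primes.
At an inert prime $\Lambda^\vee/\Lambda$ is anisotropic, so it has dimension at most one, and it vanishes because $\det W\equiv-1$.
At $2$, a vector $x\in\Lambda^\vee$ with $(1+i)x\in\Lambda$ has integral norm, so it lies in $\Lambda$.
An indefinite self-dual Gaussian lattice of rank three is determined by its signature \cite[Theorem~7.1]{Al}. Hence $\Pi$ lies in the Gauss--Picard group.

That group has orbifold Euler number $1/32$. Its cusp group is a Heisenberg lattice of degree four, extended by $\mu_4$ \cite{FFP,St}.
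Since $\Pi$ has orbifold Euler number $3\lambda^2=3$, its index is $96$.
As $\Pi$ has one cusp, this is also the index of the cusp groups.
Let $n$ and $h$ be the horizontal and central indices of the Heisenberg lattices. Comparing degrees gives $2=4n/h$.
So $96=2nh=4n^2$, which is impossible.
\end{proof}

\section{Comparison of Chern classes}\label{final}

The stabilizers of rank two are now among $P_1=A_1^2$, $P_2=A_2$, $P_3=B_2$ and $P_4=G(4,2,2)$, with $(\nu,\pi)=(2,1),(3,2),(4,3),(6,9)$.
Write $z_i=z_{P_i}$. For $K$ of rank three, put
\[
v_i=(\nu_K-\nu_{P_i})\,n_{P_i,K},\qquad u=v_1+2v_2+3v_3+9v_4 .
\]
Table~\ref{curves} lists these numbers. Lemma~\ref{chern} gives
\[
\begin{gathered}
C_2=10L^2+4LH+c_2,\qquad C_3=10L^3+6L^2H+3Lc_2+c_3,\\
C_4=5L^4+4L^3H+3L^2c_2+2Lc_3+c_4 .
\end{gathered}
\]
By definition $C_2=z_1+2z_2+3z_3+9z_4$. Two applications of \eqref{step} give $L_0L_1=2z_1+6z_2+12z_3+30z_4$.
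Put $U=L_0(C_2+LL_1)$ and $D=3C_2-L_0L_1=z_1-3z_3-3z_4$. Applying \eqref{step} once more, we obtain
\begin{equation}\label{three}
\begin{gathered}
C_3=\sum_K\pi_Kz_K,\qquad U=\sum_Kuz_K-24Lz_4,\\
L_2L_4D=\sum_K(v_1L_4-3v_3L_2)z_K-3L_2L_4z_4 .
\end{gathered}
\end{equation}

\begin{table}[htbp]
\centering\small
\begin{tabular}{lrrlrlrlr}
\toprule
$K$&$\nu$&$\pi$&$v_1,\dots,v_4$&$u$&$\Phi_K$&$\varepsilon_K$&$\Phi'_K$&$\varepsilon'_K$\\
\midrule
$K_0=A_1^3$&3&1&3,0,0,0&3&$83,11$&11&$183,-3$&20\\
$K_1=A_2\times A_1$&4&2&6,1,0,0&8&$142,22$&17&$266,-6$&20\\
$K_2=B_2\times A_1$&5&3&12,0,1,0&15&$159,33$&17&$243,-9$&20\\
$K_3=A_3$&6&6&12,12,0,0&36&$444,84$&43&$252,-12$&20\\
$K_4=B_3$&9&15&42,24,15,0&135&$1191,309$&96&$-1413,3$&$-101$\\
$K_5=G(4,4,3)$&12&42&0,144,24,0&360&$5592,1056$&357&$-2376,72$&$-140$\\
$K_6=P_4\times A_1$&7&9&30,0,0,1&39&$600,99$&53&&\\
$K_7=G(4,2,3)$&15&105&156,192,0,27&783&$9498,1875$&521&&\\
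$K_8=G(3,3,3)$&9&20&0,72,0,0&144&&&$0,0$&0\\
\bottomrule
\end{tabular}
\caption{Fixed curves. A pair $\alpha,\beta$ stands for $\alpha L+\beta H$.}
\label{curves}
\end{table}

It remains to describe the points. By Lemma~\ref{degrees}(1),
\begin{equation}\label{points}
L_{\nu_K}z_K=\sum_Jy_K(J)z_J+\sum_{\text{cusps }x}y_K(x),\qquad y_K(J)=(\nu_J-\nu_K)\,n_{K,J},
\end{equation}
where $J$ runs over the groups of rank four, and $y_K(x)$ is the sum of $s/(\kappa|K|)$ over the ends of type $K$ at $x$.

All remaining cusps are monomial with $M\le4$. The ends of fixed curves lie over the cubics in Lemma~\ref{cusp}(2) whose roots are all among the $p_j$.
Give the cubics weight one. The cover then has degree $\prod n_j$ and total weight $\sum1/n_j$.
So a cubic with multiplicities $k_j$ contributes
\[
\frac{\Omega}{\prod_je_j^{k_j}k_j!},\qquad\Omega=\prod_jn_j\cdot\sum_j\frac1{n_j},
\]
to $y_K(x)$, where $K=\prod G(e_j,n_j,k_j)$.
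For $M=3$ only $K_8$ occurs. For $M=2$, let $k$ be the number of indices with $n_j=1$. Then $\Omega=2^{3-k}(4+k)$ and
\begin{equation}\label{cusptwo}
\frac{48}{\Omega}(y_0,y_2,y_3,y_4)=\bigl(3k(4-k)+k(k-1)(k-2),\ 3k(k-1),\ 4-k,\ k\bigr).
\end{equation}
Table~\ref{pts} lists the cusps with $M=4$, where $(e_1,\dots,e_4)=(4,4,2,1)$. It also lists the irreducible groups of rank four other than $G(3,3,4)$.

\begin{table}[htbp]
\centering\small
\begin{tabular}{lrrrrrrrrrr}
\toprule
$J$&$\pi_J$&$y_0$&$y_1$&$y_2$&$y_3$&$y_4$&$y_5$&$y_6$&$y_7$&bound\\
\midrule
$A_4$&24&&60&&20&&&&&79\\
$D_4$&45&108&&&72&&&&&96\\
$B_4$&105&&192&132&80&28&&&&111\\
$F_4$&385&&1920&&&360&&&&175\\
$G(4,4,4)$&693&&&456&1152&&48&&&108\\
$G(4,2,4)$&1617&&1536&&1408&&&504&52&87\\
$G_{29}$&4389&&5760&&5440&1240&560&&&149\\
$G_{31}$&33649&&53760&&25920&&&&2700&103\\
\midrule
$(n_1,n_2,n_3)$&$\Omega$&\multicolumn{8}{c}{$384\,y_K/\Omega$}&\\
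\midrule
$(4,4,2)$&64&&&&8&&2&&&177\\
$(4,4,1)$&40&&&12&&8&2&&&176\\
$(2,4,2)$&36&12&&3&8&&1&&1&132\\
$(2,4,1)$&22&&&21&&8&1&6&1&133\\
$(2,2,2)$&20&24&&&8&&&6&2&103\\
$(2,2,1)$&12&12&&24&&8&&18&2&104\\
\bottomrule
\end{tabular}
\caption{Points and cusps. The last column bounds $\sum\varepsilon_Ky_K/\pi_J$ for a point and $\sum\varepsilon_Ky_K$ for a cusp.}
\label{pts}
\end{table}

Below we use that $H\le cL$ implies $L^{4-j}H^j\le c^jL^4$.

\begin{proposition}\label{lastone}
$\Gamma$ is not a nonuniform lattice over $\mathbb Q(i)$.
\end{proposition}

\begin{proof}
Suppose that it is. Then $H\le\frac23L$, and $K_8$ does not occur. Put
\[
\Psi=180C_4-20L_5C_3+12LU+3L_2L_4D .
\]
The monomial $L^2c_2$ has the positive coefficient $567$ in $\Psi$. So Lemma~\ref{numbers} gives
\[
\Psi\le-140L^4+L^3H+\tfrac{2325}{11}L^2H^2+83LH^3+\tfrac{3133}{77}H^4\le-12L^4<0 .
\]

We now show that $\Psi\ge0$. The class $(78L+9H)L_6$ exceeds $288L^2+9L_2L_4$ by $3L^2+33LH$.
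Hence \eqref{three} and \eqref{step} give
\[
\Psi\ge180C_4-\sum_K\Phi_Kz_K,\quad\Phi_K=20\pi_KL_5-12uL-3(v_1L_4-3v_3L_2)+v_4(78L+9H).
\]
On each fixed curve $\Phi_K\le\varepsilon_KL_{\nu_K}$. It suffices to check this in Table~\ref{curves} for $a=0$ and $a=2t/3$.
By \eqref{points}, it remains to show that $\sum\varepsilon_Ky_K$ is at most $180\pi_J$ at a point of type $J$ and at most $180$ at a cusp.

For irreducible $J$ and for $M=4$ this is Table~\ref{pts}.
For $M=2$ and $k=0,\dots,4$, formula~\eqref{cusptwo} gives the bounds $115,135,128,117,105$.
For reducible $J$ we use $\varepsilon_K\le11\pi_K$.
If $J=K'\times A_1$, then $\sum\pi_Ky_K=\pi_{K'}+u\le10\pi_J$.
If $J=P\times P'$, then $\sum\pi_Ky_K=\nu'(\nu'-1)\pi+\nu(\nu-1)\pi'\le8\pi_J$.
Thus $\Psi\ge0$, a contradiction.
\end{proof}

\begin{proposition}\label{lasttwo}
$\Gamma$ is neither cocompact nor a nonuniform lattice over a field other than $\mathbb Q(i)$.
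\end{proposition}

\begin{proof}
In either case $H\le L$. The group $P_4$ does not occur, by Lemma~\ref{g423} or by its character field, and no cusp has $M=4$. Put
\[
\Psi'=360LC_3-50LU-L_2L_4D .
\]
Here $L^2c_2$ has coefficient $641$, so Lemma~\ref{numbers} gives
\[
\Psi'\le-400L^4+47L^3H+\tfrac{2895}{11}L^2H^2+\tfrac{821}{11}LH^3-\tfrac{13}{11}H^4\le-15L^4<0 .
\]
On the other hand, \eqref{three} gives $\Psi'=\sum\Phi'_Kz_K$ with $\Phi'_K=(360\pi_K-50u)L-v_1L_4+3v_3L_2$.
Checking $a=0$ and $a=t$ in Table~\ref{curves} shows that $\Phi'_K\ge\varepsilon'_KL_{\nu_K}$ on each fixed curve.
By \eqref{points}, $\Psi'\ge0$ follows once we know that
\[
20(y_0+y_1+y_2+y_3)\ge101y_4+140y_5
\]
at every point and cusp.
The right side is nonzero only in the following cases.
For $B_4$, $F_4$, $G(4,4,4)$ and $G_{29}$, the inequality is read from Table~\ref{pts}.
For $K_4\times A_1$ and $K_5\times A_1$, it reads $20\cdot81\ge101$ and $20\cdot168\ge140$.
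For a cusp with $M=2$, formula~\eqref{cusptwo} gives $y_0+y_2+y_3\ge8y_4$.
Thus $\Psi'\ge0$, a contradiction.
\end{proof}

Propositions~\ref{lastone} and~\ref{lasttwo} prove Theorem~\ref{main}.

\begin{thebibliography}{99}
\bibitem{Al} D. Allcock, \emph{New complex- and quaternion-hyperbolic reflection groups}, Duke Math. J. 103 (2000), 303--333.
\bibitem{Ar} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), 299--301.
\bibitem{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.
\bibitem{FFP} E. Falbel, G. Francsics and J. R. Parker, \emph{The geometry of the Gauss--Picard modular group}, Math. Ann. 349 (2011), 459--508.
\bibitem{MM} D. Markushevich and A. Moreau, \emph{Action of the automorphism group on the Jacobian of Klein's quartic curve II: Invariant theta functions}, \'Epijournal G\'eom. Alg\'ebrique 8 (2024), Article 9.
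\bibitem{NM7} R. Nakano and H. Matsukawa, \emph{Seven ordered points and the nonexistence of arithmetic ball quotient compactifications}, arXiv:2610.23227.
\bibitem{NMw} R. Nakano and H. Matsukawa, \emph{Weighted configurations and the nonexistence of arithmetic ball quotient compactifications}, arXiv:2610.23228.
\bibitem{OT} P. Orlik and H. Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.
\bibitem{Ra} E. M. Rains, \emph{Quotients of abelian varieties by reflection groups}, arXiv:2303.04786.
\bibitem{ST} G. C. Shephard and J. A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. 6 (1954), 274--304.
\bibitem{St} M. Stover, \emph{Volumes of Picard modular surfaces}, Proc. Amer. Math. Soc. 139 (2011), 3045--3056.
\end{thebibliography}

\end{document}
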